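\documentclass[11pt]{article}

\usepackage{amsmath, amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\nn}{\nonumber}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}

\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{emp}[dfn]{Example}

\newenvironment{prf}{\noindent {\it Proof} \ }{\hfill $\Box$\medskip}
\newenvironment{prfn}[1]{\noindent {\it Proof of #1} \ }{\hfill $\Box$\medskip}

\begin{document}

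\title{The Loop Equation for Semisimple Cohomological Field Theories and Its Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the loop equation of Liu, Yang, Zhang and Zhou from special cubic Hodge integrals to all semisimple cohomological field theories with flat unit, of any rank and without homogeneity. We also prove the converse: a loop equation with arbitrary kernel and with the usual leading term $\Theta^2/16$ is solvable only if it belongs to such a theory. Without this normalization the converse fails, and we find all loop equations that have a tame solution. The number $1/16$ can be replaced precisely by $0$, $1/4$, $1/2$, $1$ and $-2$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega=(\Omega_{g,n})$ be a cohomological field theory (CohFT) on the moduli spaces $\M_{g,n}$ of stable curves, with state space $V=\C^N$ and metric $(\,,)$. All CohFTs in this paper are semisimple and have a flat unit~$e$. We choose an orthonormal basis $\phi_1,\dots,\phi_N$ consisting of multiples of the primitive idempotents, and write $e=\sum e_a\phi_a$. The free energies and the partition function are
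\[
\F_g(\bt)=\sum_{n}\frac1{n!}\int_{\M_{g,n}}\Omega_{g,n}\bigl(\bt(\psi_1),\dots,\bt(\psi_n)\bigr),\qquad
Z_\Omega=\exp\sum_{g\ge0}\e^{2g-2}\F_g,
\]
where $\bt(\psi)=\sum_{k\ge0}t_k\psi^k$, $t_k\in V$. The theories of rank one are the Hodge classes
\beq\label{hodge}
\exp\sum_{k\ge1}\sigma_{2k-1}\ch_{2k-1},
\eeq
with $\ch_j$ the components of the Chern character of the Hodge bundle. The \emph{special cubic} ones are given by
\beq\label{cy}
\sigma_{2k-1}=-(2k-2)!\,\bigl(p^{2k-1}+q^{2k-1}+r^{2k-1}\bigr),\qquad pq+qr+rp=0.
\eeq
The main theorem of Liu, Yang, Zhang and Zhou~\cite{LYZZ} says that in the case~\eqref{cy} the $\F_g$, $g\ge1$, form the unique solution of a loop equation. Its model is the equation of Dubrovin and Zhang~\cite{DZ}, which requires an Euler vector field. We ask which CohFTs have a loop equation, and which loop equations have a solution.

The genus zero part of $\Omega$ is a formal Frobenius manifold $M$ with flat coordinates $v\in V$, in general without an Euler field. We keep $M$ fixed. Denote by $C_\gamma(v)$ the multiplication by $\phi_\gamma$, by $u_1,\dots,u_N$ the canonical coordinates, and by $\pi_a$ the multiplication by the idempotent $\p/\p u_a$. The $u_a$ are defined up to constants, which we choose so that the numbers $e^{u_a(0)}$ are distinct. For a parameter $\mu$ put
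\[
\Theta_a=\frac1{1-e^{u_a}/\mu},\qquad \mathcal P=\sum_{a=1}^N\Theta_a\,\C[[v]][\Theta_a].
\]
We use jet variables $v_0=v,v_1,v_2,\ldots\in V$, the total derivative $\p=\sum v_{i+1}^\gamma\,\p/\p v_i^\gamma$, the gradient $\nabla_i$ with respect to~$v_i$, and $\p_e=\sum e_\gamma\,\p/\p v^\gamma$. A prime marks operators acting on a second copy $w$ of~$v$.

\begin{dfn}\label{datum}
A loop datum on $M$ consists of an element $T\in\mathcal P$ and a formal power series $K(v,w)$ in $w-v$, whose coefficients are $N\times N$ matrices over $\mathcal P$, such that
\begin{align}
&K(w,v)=K(v,w)^{\top}, && K(v,v)=\textstyle\sum_a\Theta_a\pi_a,\label{K1}\\
&\p K/\p v^\gamma=C_\gamma(v)\,\p_eK, && 2\,\p T/\p v^\gamma=\tr\bigl(C_\gamma\,\p_e\p_e'K\bigr)\big|_{w=v},\label{K2}\\
&(\p_e+\p_e'+\mu\p_\mu)K=0, && (\p_e+\mu\p_\mu)T=0.\label{K3}
\end{align}
Put $P_{i,j}=\p^i\p'^jK|_{w=v}$ and $D_i=\bigl(\p^iP_{0,0}+\sum_{j=1}^i\binom ijP_{i-j+1,j-1}\bigr)e$. The loop equation of $(K,T)$ is
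\begin{align}
\sum_{i\ge0}(D_i,\nabla_i\Delta F)=\;&T+\e^2\sum_{i\ge0}\bigl(\p^{i+1}(v_1\cdot\nabla_0T),\nabla_i\Delta F\bigr)\nn\\
&+\frac{\e^2}2\sum_{i,j\ge0}\sum_{\beta,\gamma}P_{i+1,j+1}^{\beta\gamma}\left(\frac{\p^2\Delta F}{\p v_i^\beta\p v_j^\gamma}+\frac{\p\Delta F}{\p v_i^\beta}\frac{\p\Delta F}{\p v_j^\gamma}\right).\label{loop}
\end{align}
\end{dfn}

For $N=1$ the conditions on $K$ only say that the $\p_v^k\p_w^lK|_{w=v}$ belong to $\Theta\,\C[\Theta]$, are symmetric in $k,l$, and start with~$\Theta$. Then \eqref{loop} is the equation of~\cite{LYZZ} with undetermined coefficients. In~\cite{DZ} the role of $K$ is played by a bilinear expression in the gradients of the periods of~$M$.

A \emph{solution} is a series $\Delta F=\sum_{g\ge1}\e^{2g-2}F_g$ satisfying~\eqref{loop}, where each $F_g$ is a formal power series in finitely many of $v,v_1-e,v_2,\dots$. It is \emph{tame} if $F_g$ is a polynomial in $v_2,v_3,\dots$ of degree at most $3g-3$, with $\deg v_k=k-1$. In particular $F_g$ then depends only on $v_0,\dots,v_{3g-2}$. A solution \emph{up to genus $g$} is one that satisfies~\eqref{loop} modulo~$\e^{2g}$.

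An \emph{$R$-matrix} of $M$ is a series $R(v,z)=\Psi(v)(1+R_1(v)z^{-1}+\cdots)$ with $\Psi(0)=1$ and $R(v,-z)^{\top}R(v,z)=1$, such that
\[
Y=R\,e^{zU},\quad U=\diag(u_1,\dots,u_N),\qquad\text{satisfies}\qquad \p Y/\p v^\gamma=zC_\gamma Y.
\]
As in~\cite{LYZZ}, our $z$ is the inverse of Givental's. The $R$-matrices exist and differ by right factors $\diag(\Phi_a)$, with $\log\Phi_a$ arbitrary odd power series in~$z^{-1}$. They correspond bijectively to the CohFTs with genus zero part~$M$ \cite{G1,G2,T}. We write $[z^k]$ for the coefficient of $z^k$ in an expansion at $z=\infty$.

\begin{thm}\label{thmA}
Let $\Omega$ be a CohFT with $R$-matrix $R$. Then
\begin{align*}
K_\Omega&=\sum_{m\ge0}\mu^{-m}\,[z^0]\;\frac{R(v,z)\,e^{zU(v)+(m-z)U(w)}\,R(w,m-z)^{\top}}{\sqrt{1-m/z}},\\
T_\Omega&=\sum_{a=1}^N\left(\frac{\Theta_a^2}{16}-\Bigl(\frac1{16}-\frac{(R_1)_{aa}}2\Bigr)\Theta_a\right)
\end{align*}
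is a loop datum. Its loop equation has a unique solution up to adding constants to the $F_g$, and this solution is tame. Fix the constants by $F_1(0,e)=0$ and $\sum_j j\,(v_j,\nabla_jF_g)=(2g-2)F_g$ for $g\ge2$. Then
\[
\F_g(\bt)=F_g\bigl(v(\bt),\p_xv(\bt),\dots,\p_x^{3g-2}v(\bt)\bigr),\qquad g\ge1,
\]
where $\p_x=\sum e_\gamma\,\p/\p t_0^\gamma$ and $v^\gamma(\bt)=\p_x\,\p\F_0/\p t_0^\gamma$.
\end{thm}

Multiplying $\Omega$ by the class~\eqref{hodge} multiplies $R$ by $\Phi=\exp\sum\frac{B_{2k}}{(2k)!}\sigma_{2k-1}z^{1-2k}$, where $B_{2k}$ are the Bernoulli numbers~\cite{FP,G2}. So Theorem~\ref{thmA} covers all Hodge integrals of all semisimple theories. For $N=1$ and $R=\Phi$ it gives
\[
\sum_{k\ge0}z^{-k}\p_v^kK_\Omega\big|_{w=v}=\sqrt z\,\Phi\,\frac1{1-\mu^{-1}e^{v}e^{-\p_z}}\Bigl(\frac1{\sqrt z\,\Phi}\Bigr),\qquad
T_\Omega=\frac{\Theta^2}{16}-\Bigl(\frac1{16}-\frac{\sigma_1}{24}\Bigr)\Theta,
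\]
and the specialization~\eqref{cy} is the main theorem of~\cite{LYZZ}.

Our main result is the converse, which holds genus by genus.

\begin{thm}\label{thmB}
Let $(K,T)$ be a loop datum on $M$ with $T=\sum_a\bigl(\Theta_a^2/16+\theta_a(v)\Theta_a\bigr)$ for some $\theta_a\in\C[[v]]$, and let $g\ge1$. Its loop equation is solvable up to genus $g$ if and only if
\[
K-K_\Omega=O\bigl((w-v)^{2g+2}\bigr)
\]
for some CohFT $\Omega$ with genus zero part~$M$. In that case $F_1,\dots,F_g$ are the free energies of $\Omega$, up to constants. The equation is solvable in all genera if and only if $(K,T)=(K_\Omega,T_\Omega)$, and $\Omega$ is then unique.
\end{thm}

Thus CohFTs are in bijection with the solvable loop equations normalized by the number $1/16$. One might expect solvability to force this number too. It does not, but all the exceptions can be found. Call a series
\[
\alpha(y,m)=y+\sum_{k\ge1}\alpha_{k}(m)\,y^{1-2k}
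\]
\emph{admissible} if $\alpha_k\in\C[m]$ and $\alpha_1(0)=0$. Let $E_a$ be the $a$-th diagonal matrix unit. By Lemma~\ref{normal} below, once $R$ is chosen, the loop data are parametrized by $N$ admissible series $\alpha^1,\dots,\alpha^N$. Namely, $K=\sum_{a,m}\mu^{-m}K_{a,m}$ and $T=\sum_{a,m}\mu^{-m}T_{a,m}$, where $m\ge0$ and
\begin{align}
K_{a,m}&=[z^0]\,\frac{\alpha^a(z-\frac m2,m)}{z-m}\;Y(v,z)E_aY(w,m-z)^{\top},\label{Kam}\\
T_{a,m}&=\frac12\Bigl((R_1)_{aa}-\frac{\alpha^a_1(m)}m\Bigr)e^{mu_a}.\label{Tam}
\end{align}
The datum of $\Omega$ has $\alpha^a=\sqrt{y^2-m^2/4}$ for all~$a$.

\begin{thm}\label{thmC}
A loop equation on $M$ has a tame solution if and only if $R$ can be chosen so that, for every $a$,
\beq\label{class}
\alpha^a=\sqrt{y^2-\kappa_am^2}+O(y^{-r_a}),
\eeq
where $(\kappa_a,r_a)$ is one of the six pairs
\beq\label{list}
(\tfrac14,\infty),\quad(1,5),\quad(-8,5),\quad(0,3),\quad(2,3),\quad(4,3).
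\eeq
The coefficient of $\Theta_a^2$ in $T$ is then $\kappa_a/4$.
\end{thm}

Here $r_a=\infty$ means that there is no remainder. Tameness is a hypothesis only in Theorem~\ref{thmC}, and we do not claim uniqueness for the five exceptional pairs.

Let us compare these results with earlier work. Besides~\cite{DZ,LYZZ}, loop equations were obtained by Yang and Zagier for mapping partition functions~\cite{YZ}, and were studied for generalized Frobenius manifolds in~\cite{LQWZ}. An algorithm of a different kind for Hodge potentials is given in~\cite{DLYZ}. Milanov~\cite{Mi} in the homogeneous case, and Alexandrov~\cite{Al} in general, showed that $Z_\Omega$ satisfies $N$ families of Virasoro constraints which determine it; see also~\cite{XZ}. So the constraints behind Theorem~\ref{thmA} are known, and that theorem supplies their closed form in jet variables. The passage to jets follows~\cite{DZ}, and the use of the shifts $e^{-m\p_z}$ comes from~\cite{DLYZ2,LYZZ}.

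We know of no earlier form of Theorems~\ref{thmB} and~\ref{thmC}, in which neither a partition function nor any commutation relations are given in advance. Two algebraic steps in their proofs, Lemma~\ref{rigid} and the identity~\eqref{obstruction}, are analogues of results of Ovsienko and Roger~\cite{OR} on deforming vector fields inside pseudodifferential symbols. The exceptional solutions are built in the manner of screening charges in conformal field theory.

\paragraph{Organization of the paper}
Section~\ref{sec2} turns a loop equation into linear constraints on a partition function. Theorems~\ref{thmA}, \ref{thmB} and~\ref{thmC} are proved in Sections~\ref{sec3}, \ref{sec4} and~\ref{sec5}, respectively.

\section{Loop data and linear constraints}\label{sec2}

We begin by separating the dependence on~$\mu$. The series $\Theta_a=\sum_{m\ge0}\mu^{-m}e^{mu_a}$ and its $u_a$-derivatives span $\Theta_a\C[\Theta_a]$. Hence $\mathcal P$ consists of the sums $\sum_{a,m}\mu^{-m}f_a(v,m)e^{mu_a}$ with $f_a\in\C[[v]][m]$. The sequences $m^je^{mu_a(0)}$ are linearly independent. Therefore \eqref{K1}--\eqref{loop} split into components labelled by $(a,m)$, and these hold identically in~$m$. When working with components we divide by $e^{mu_a(0)}$, that is, we take $u_a(0)=0$, and we let $m$ be any complex number. Condition~\eqref{K3} says that $\p_e+\p_e'$ multiplies $K_{a,m}$ and $T_{a,m}$ by~$m$.

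\begin{lem}\label{normal}
For a fixed $R$, formulae \eqref{Kam}--\eqref{Tam} give a bijection between $N$-tuples of admissible series and loop data. The datum does not change under the substitution
\beq\label{gauge}
R\mapsto R\diag(\Phi_a),\qquad \alpha^a\mapsto\alpha^a\,\frac{\Phi_a(y-m/2)}{\Phi_a(y+m/2)}.
\eeq
\end{lem}

\begin{prf}
Given a loop datum, put $B(v,z)=\sum_{k\ge0}z^{-k}\p_e^kK_{a,m}|_{w=v}$. By~\eqref{K2}, $B$ determines all derivatives of $K_{a,m}$ on the diagonal. We have $\p K_{a,m}/\p w^\gamma=\bigl((m-\p_e)K_{a,m}\bigr)C_\gamma(w)$, and $K_{a,m}(v,v)=e^{mu_a}\pi_a$ commutes with $C_\gamma$. It follows that
\[
\p B/\p v^\gamma=zC_\gamma B-(z-m)BC_\gamma .
\]
So the entries of $\widetilde B=R(v,z)^{-1}B\,R(v,z-m)$ satisfy
\[
d\widetilde B_{bc}=\bigl(z(du_b-du_c)+m\,du_c\bigr)\widetilde B_{bc}.
\]
For $b\ne c$ the highest power of $z$ shows that $\widetilde B_{bc}=0$. The entry $\widetilde B_{bb}$ is $e^{mu_b}$ times a series independent of~$v$. It vanishes for $b\ne a$, because the $z$-coefficients of $e^{-mu_a}\widetilde B$ are polynomial in~$m$. Hence
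\beq\label{Kb}
K_{a,m}=[z^{-1}]\,b(z)\,Y(v,z)E_aY(w,m-z)^{\top}
\eeq
for a unique $b\in z^{-1}+z^{-2}\C[m][[z^{-1}]]$. Conversely, \eqref{Kb} satisfies all conditions on $K$ except possibly the symmetry. The substitution $z\mapsto m-z$ changes the sign of $[z^{-1}]$, so the symmetry is equivalent to $b(m-z)=-b(z)$. This says that $\alpha^a:=z(z-m)b(z)$ is odd in $y=z-m/2$, and we get~\eqref{Kam}.

Write $H=\p_e\p_e'K_{a,m}|_{w=v}$. The conditions on $T$ imply $2mT_{a,m}=\tr H$. They also follow from this equality, since $\p\tr H/\p v^\gamma=m\tr(C_\gamma H)$. Finally,
\[
\tr H=-e^{mu_a}[z^{-1}]\,\alpha^a\bigl(z-\tfrac m2,m\bigr)\bigl(R(v,z-m)^{-1}R(v,z)\bigr)_{aa}=\bigl(m(R_1)_{aa}-\alpha_1^a(m)\bigr)e^{mu_a}.
\]
So $T$ exists exactly when $\alpha^a_1(0)=0$, and it is given by~\eqref{Tam}. The invariance under~\eqref{gauge} is visible in~\eqref{Kam}.
\end{prf}

Next we recall the quantization formalism~\cite{G2}. Equip $V((z^{-1}))$ with the symplectic form $\omega(f,f')=[z^1](f(-z),f'(z))$. Darboux coordinates are given by
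\[
f=\sum_{k\ge0}q_kz^{-k}+\sum_{k\ge0}p_k(-z)^{k+1},\qquad q_k=t_k-\delta_{k,1}e .
\]
An operator has \emph{weight} $n$ if it maps $z^{-j}V$ to $z^{-j-n}V$ for all~$j$. We consider infinitesimal symplectic operators $A$ that are sums, possibly infinite, of components of weight at least $-1$. The component of lowest weight is the \emph{leading part}. Let $L_A$ be obtained from $\frac1{2\e^2}\omega(f,Af)$ by replacing $p_k$ with $\e^2\p/\p t_k$, the derivatives standing on the right. This is minus Givental's $\widehat A$. For instance, $L_z$ is the operator of the string equation. We have
\beq\label{comm}
[L_A,L_{A'}]=-L_{[A,A']}+\text{const},
\eeq
where the constant comes from the $q_0q_0$ terms of one operator and the $p_0p_0$ terms of the other. Such terms occur only in weights $-1$ and $1$, respectively.

The operators $L_A$ act on series in $\e$ with coefficients in the ring $\mathcal R$ of power series in $\bt$ whose homogeneous components are polynomials. Put
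\[
\deg t_k=k-1,\qquad\deg\e^2=-3.
\]
If $A$ has weight $n$, then $L_A$ has degree~$-n$. For dimension reasons $\deg\log Z_\Omega\le0$. The series $v_k=\p_x^kv(\bt)=\delta_{k,1}e+t_k+O(\bt^2)$ have degree at most $k-1$. So the passage from $\bt$ to the jets is an invertible change of variables in~$\mathcal R$. It preserves upper bounds on degrees if we put $\deg v_k=k-1$ for all $k\ge0$. We identify functions of jets with functions of $\bt$ in this way.

For an admissible series $\alpha$ define
\beq\label{Am}
A^\alpha_m=z\,\alpha\bigl(z-\tfrac m2,m\bigr)\circ e^{-m\p_z}\circ z^{-1},\qquad A_{a,m}=R(0,z)\circ E_aA^{\alpha^a}_m\circ R(0,z)^{-1}.
\eeq
In the notation of~\eqref{Kb} we have $A^\alpha_m=z^2b(z)e^{-m\p_z}$. This operator is infinitesimal symplectic because $b(m-z)=-b(z)$.

\begin{lem}\label{translate}
Let $\Delta F\in\mathcal R[[\e^2]]$ and $Z=\exp(\e^{-2}\F_0+\Delta F)$. Then $Z^{-1}\bigl(L_{A_{a,m}}+T_{a,m}(0)\bigr)Z$ equals the right-hand side minus the left-hand side of the $(a,m)$-component of~\eqref{loop}.
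\end{lem}

\begin{prf}
We omit the indices $a,m$ and use $I,I'$ to label the variables~$t_k^\gamma$. Let $S(v,z)=Y(v,z)Y(0,z)^{-1}$, and let $J(\bt)$ be the point with coordinates $q_k$ and $p_k=\p\F_0/\p t_k$. We use the following genus zero facts~\cite{Du,G4}, in which $v=v(\bt)$:
\begin{itemize}
\item $S(v,z)J\in z^{-1}V[[z^{-1}]]$ and $\p J/\p t_0^\beta=S(v,z)^{-1}\phi_\beta=:J_\beta(v)$;
\item $\p_I\p_{I'}\F_0$ is a function of $v$ vanishing at $v=0$, whose $v^\gamma$-derivative equals $\sum_{\beta,\beta'}(C_\gamma)_{\beta\beta'}\,p_I(\p_eJ_\beta)\,p_{I'}(\p_eJ_{\beta'})$.
\end{itemize}
Consider the symmetric form $Q(f,f')=\omega(f,Af')$, and let $Q^{II'}$ be its matrix on the $p$-directions. By~\eqref{Kb},
\beq\label{QK}
Q\bigl(J_\beta(v),J_\gamma(w)\bigr)=K^{\beta\gamma}(v,w).
\eeq
Note that the derivatives of $J_\beta$ have only $p$-components. The operator $SAS^{-1}=zB(v,z)e^{-m\p_z}$ maps $z^{-1}V[[z^{-1}]]$ into the isotropic space $V[[z^{-1}]]$, so $Q(J,J)=0$. Therefore
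\beq\label{conj}
Z^{-1}L_AZ=X(\Delta F)+\frac12\sum Q^{II'}\Bigl(\p_I\p_{I'}\F_0+\e^2\p_I\p_{I'}\Delta F+\e^2\p_I\Delta F\,\p_{I'}\Delta F\Bigr).
\eeq
Here $X=\sum_IQ(J,\mathbf p_I)\p_I$, and $\mathbf p_I$ is the basis vector with $p_I=1$.

Differentiating $Q(J,J)=0$ in $t_0^\beta$ and in $x$, and using~\eqref{QK}, we get $X(v)=-P_{0,0}e$. Moreover,
\[
[\p_x,X](v_i^\beta)=Q\bigl(\p_xJ,\p_x^{i+1}J_\beta\bigr)=(P_{i+1,0}e)^\beta .
\]
On the other hand, the relation $\p P_{i,j}=P_{i+1,j}+P_{i,j+1}$ gives
\beq\label{Drec}
D_{i+1}=\p D_i+P_{i+1,0}e .
\eeq
By induction, $X(v_i)=-D_i$.

The second fact above and~\eqref{K2} give $\frac12\sum Q^{II'}\p_I\p_{I'}\F_0=T(v)-T(0)$. Applying $\p_x^{i+1}\p/\p t_0^\beta$ and using $\p v/\p t_0^\beta=C_\beta v_1$, we obtain
\[
\tfrac12\textstyle\sum Q^{II'}\p_I\p_{I'}v_i=\p^{i+1}(v_1\cdot\nabla_0T).
\]
Finally, $\sum Q^{II'}\p_Iv_i^\beta\,\p_{I'}v_j^\gamma=Q(\p_x^{i+1}J_\beta,\p_x^{j+1}J_\gamma)=P^{\beta\gamma}_{i+1,j+1}$. It remains to apply the chain rule in~\eqref{conj}.
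\end{prf}

We need three properties of Givental's operator $\widehat R=\exp(-L_{\log R(0,z)})$; see \cite{G2} and \cite[Section~8]{G3}. It acts on the set of series $\exp\sum_{g\ge0}\e^{2g-2}\F_g$ whose logarithm has degree at most zero. The genus $g$ part of the image depends only on $\F_0,\dots,\F_g$. And $\widehat RL_A\widehat R^{-1}-L_{RAR^{-1}}$ is a constant, which is zero if $A$ has only positive weights. The Givental--Teleman theorem~\cite{G1,G2,T} states that the series
\beq\label{GT}
Z=\widehat R\prod_{a=1}^NZ_a\bigl(\bt^a/e_a;\e/e_a\bigr)
\eeq
equals $Z_\Omega$ when each $Z_a$ is the Witten--Kontsevich partition function~$Z_{\rm WK}$.

\begin{lem}\label{glue}
Let $Z_1,\dots,Z_N$ be series of rank one with $\deg\log Z_a\le0$ and with the same genus zero part as $Z_{\rm WK}$. Suppose that $L_zZ_a=0$ and $L_{A^{\alpha^a}_m}Z_a\in\C Z_a$ for all~$m$. Then \eqref{GT} gives a tame solution of the loop equation of \eqref{Kam}--\eqref{Tam}.
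\end{lem}

\begin{prf}
The genus zero part of $Z$ is $\F_0$, and $Z$ is an eigenfunction of $L_z$ and of all $L_{A_{a,m}}$. The operator $z$ is the sum of the operators $A_{a,0}$ of the datum of~$\Omega$, and its kernel~\eqref{QK} is the identity matrix. So Lemma~\ref{translate} shows that $\p_eF_1$ is constant. It also shows that the $(a,m)$-component of~\eqref{loop} holds after adding to $T_{a,m}$ a constant $c(m)$, which is polynomial in~$m$. Apply $\p_e-m$ to the $\e^0$-part of this equation. Since $\p_eD_i=mD_i$ and $\p_eT_{a,m}=mT_{a,m}$, we get $mc(m)=0$. Hence $c=0$.

To prove tameness, count only the degree in $v_2,v_3,\dots$. As $\deg\log Z\le0$, the series $F_g|_{v=0}$ has degree at most $3g-3$. Assume that the $F_h$ with $h<g$ are tame. The polynomials $\p^{i+1}(v_1\cdot\nabla_0T)$ and $P_{i+1,j+1}$ have degrees at most $i+1$ and $i+j$. So the $(a,0)$-component of~\eqref{loop} reads
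\[
\frac{\p F_g}{\p u_a}=-\sum_{i\ge1}(D_i,\nabla_iF_g)+(\text{terms of degree}\le3g-3).
\]
Here $\deg D_i\le i-1$. Induction on the order in $v$ gives the bound $3g-3$ for all Taylor coefficients of $F_g$ in~$v$.
\end{prf}

\section{Loop equation: the case of a CohFT}\label{sec3}

\begin{prfn}{Theorem~\ref{thmA}}
The pair $(K_\Omega,T_\Omega)$ is given by \eqref{Kam}--\eqref{Tam} with $\alpha^a=\sqrt{y^2-m^2/4}$, so it is a loop datum. For this series
\beq\label{WK}
A^\alpha_m=z^{3/2}\circ e^{-m\p_z}\circ z^{-1/2}=\sum_{n\ge-1}\frac{m^{n+1}}{(n+1)!}\,l_n .
\eeq
The equations $(L_{l_n}+\frac1{16}\delta_{n,0})Z_{\rm WK}=0$ are the Virasoro constraints of the Witten--Kontsevich theorem \cite{W,K,DVV}, in the form given in~\cite{G2}. By Lemma~\ref{glue} the free energies of $\Omega$ form a tame solution. The dilaton equation says that $\F_g$, $g\ne1$, is homogeneous of degree $2-2g$ in the~$q_k$. Hence $v_j$ is homogeneous of degree $-j$, and the stated normalization holds.

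We turn to uniqueness. In~\eqref{Kam} the factor $(1-m/z)^{-1/2}$ has total degree zero in $z$ and $m$, and the $R$-matrices differ from $\Psi$ by terms of negative degree. So the $(a,m)$-component of $P_{i,0}$ is $e^{mu_a}$ times a polynomial in $m$ with top term $4^{-i}\binom{2i}i(m\,\p u_a)^i\pi_a$. By~\eqref{Drec}, the $(a,m)$-component of $D_i$ is
\[
e^{mu_a}\Bigl(d_i\,(m\,\p u_a)^i\frac{\p}{\p u_a}+\text{lower powers of }m\Bigr),\qquad d_i=\sum_{j=0}^i4^{-j}\binom{2j}j>0 .
\]
Suppose that two solutions agree up to constants below genus $g$, and let $G(v_0,\dots,v_n)$ be their difference in genus~$g$. Then $\sum_{i\le n}(D_i,\nabla_iG)=0$. The coefficients of $m^n$ for $a=1,\dots,N$ give $\nabla_nG=0$. By descending induction $G$ is constant.
\end{prfn}

The same triangular system computes the gradient of $F_g$ from $F_1,\dots,F_{g-1}$.

\section{Loop equation: the converse}\label{sec4}

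In this section $(K,T)$ is a loop datum in which $T$ is at most quadratic in each $\Theta_a$. By~\eqref{Tam}, $\alpha^a_1$ is then at most quadratic. The substitution~\eqref{gauge} with $\Phi_a=\exp(cz^{1-2k})$ adds $(2k-1)cm$ to $\alpha^a_k$ and keeps the earlier coefficients. So we may choose $R$ such that
\beq\label{kappa}
\alpha^a_1=-\kappa_am^2/2,\qquad T_{a,m}(0)=\tfrac12R_1(0)_{aa}+\kappa_am/4 .
\eeq
Thus $\kappa_a/4$ is the coefficient of $\Theta_a^2$ in~$T$. For any $\kappa$, define operators $l_n$ of weight $n$ by the expansion
\beq\label{ln}
A_m^{\alpha}=\sum_{n\ge-1}\frac{m^{n+1}}{(n+1)!}\,l_n,\qquad\alpha=\sqrt{y^2-\kappa m^2}.
\eeq

Let $F_1,\dots,F_g$ be a solution up to genus $g\le\infty$, and let $Z$ be the corresponding series of Lemma~\ref{translate}. Denote by $\fa$ the set of all $A$ such that
\[
Z^{-1}(L_A+c_A)Z\equiv0\pmod{\e^{2g}}\qquad\text{for some }c_A\in\C .
\]
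For $A\in\fa$ the operator $Z^{-1}\circ L_A\circ Z$ contains no negative powers of~$\e$. Hence $\fa$ is a Lie algebra, and $c_{[A,A']}=0$ whenever the constant in~\eqref{comm} vanishes.

By Lemma~\ref{translate}, $\fa$ contains the $A_{a,m}$ and their Taylor coefficients in~$m$. The terms $\alpha^a_k$ with $k\ge2$ contribute to $A_{a,m}$ only in weights $\ge3$, and conjugation by $R(0,z)$ does not change leading parts. So for $-1\le n\le2$ the algebra $\fa$ contains an element with leading part $l_nE_a$, where $\kappa=\kappa_a$. By~\eqref{kappa}, its constant $c_A$ is $\kappa_a/4$ for $n=0$ and zero for $n=1,2$.

\begin{lem}\label{bound}
If all $\kappa_a=1/4$, then $\deg\log Z\le0$, and $F_1,\dots,F_g$ are unique up to constants.
\end{lem}

\begin{prf}
Now $[l_1,l_n]=(n-1)l_{n+1}$. So for all $a$ and $n\ge-1$ there is $A\in\fa$ with leading part $l_nE_a$, and with $c_A=0$ if $n>0$. The operator $L_A+c_A$ has degree at most~$-n$. Let $\Lambda$ be the part of it that comes from the shift in $q_1=t_1-e$. It is a nonzero multiple of $\p/\p t^a_{n+1}$ plus derivatives in the $t_k$ with $k>n+1$.

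Let $F_{h,j}$ be the part of $F_h$ of order $j\ge1$ in~$\bt$. The constraint expresses $\Lambda F_{h,j}$ through $\F_0$ and the parts with smaller $2h+j$. By induction on $2h+j$ we get $\deg\Lambda F_{h,j}\le3h-3-n$. If the component of top degree in $F_{h,j}$ had degree greater than $3h-3$, all its first derivatives would vanish, which is impossible. In the same way, a polynomial killed by all the $\Lambda$ is constant, and this gives uniqueness.
\end{prf}

From now on assume that $\deg\log Z\le0$. This holds for tame solutions, and also in the case of Lemma~\ref{bound}. Fix~$a$. Keep the part of degree zero in $\log Z$, put $\bt^b=0$ for $b\ne a$, and replace $(\bt^a,\e)$ by $(e_a\bt,e_a\e)$. This defines a series $Z_a^\circ$ of rank one. Let $\fa_a$ be the Lie algebra attached to it as above. If $A\in\fa$ has leading part $lE_a$, then the part of top degree in its constraint shows that $l\in\fa_a$. In particular, up to genus $g$,
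\beq\label{four}
\bigl(L_{l_n}+\tfrac{\kappa_a}4\delta_{n,0}\bigr)Z^\circ_a=0,\qquad n=-1,0,1,2 .
\eeq

\begin{lem}\label{closure}
Let $1\le h\le\infty$. If $z^{1-2k}\notin\fa_a$ for $2\le k\le h$, then $\alpha=\alpha^a$ satisfies
\begin{align}
&\alpha\bigl(y+\tfrac n2,m\bigr)\alpha\bigl(y-\tfrac m2,n\bigr)-\alpha\bigl(y+\tfrac m2,n\bigr)\alpha\bigl(y-\tfrac n2,m\bigr)\nn\\
&\qquad=(n-m)\,\alpha(y,m+n)+O(y^{-2h-1}),\qquad m,n\in\C.\label{witt}
\end{align}
\end{lem}

\begin{prf}
Let $\delta(y)$ be the left-hand side minus $(n-m)\alpha(y,m+n)$. It is odd in $y$, and it is $O(y^{-3})$ by~\eqref{kappa}. The element $[A_{a,m},A_{a,n}]-(n-m)A_{a,m+n}$ of $\fa$ equals
\[
R(0,z)\,E_a\,z\,\delta\bigl(z-\tfrac{m+n}2\bigr)\circ e^{-(m+n)\p_z}\circ z^{-1}R(0,z)^{-1}.
\]
If $\delta=cy^{1-2k}+\cdots$ with $c\ne0$, its leading part is $cz^{1-2k}E_a$. Hence $k>h$.
\end{prf}

\begin{lem}\label{rigid}
If two admissible series have the same $\alpha_1$ and both satisfy~\eqref{witt}, then they are related by a substitution~\eqref{gauge} modulo $y^{-2h-1}$.
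\end{lem}

\begin{prf}
The substitution~\eqref{gauge} conjugates the operators $A^\alpha_m$, so it preserves~\eqref{witt}. Suppose that the series first differ by $c(m)y^{-j}$, where $j=2k-1$ and $2\le k\le h$. The coefficient of $y^{-j}$ in~\eqref{witt} gives
\[
(n+jm)\,c(n)-(m+jn)\,c(m)=(n-m)\,c(m+n).
\]
Each monomial $m^d$ occurring in $c$ satisfies this equation. Putting $n=0$ gives $d>0$. Putting $n=-m$ then shows that $d$ is odd, since $j\ne1$. If $d>1$, the coefficient of $mn^d$ gives $d=j+1$, which is even. Thus $c$ is a multiple of $m$, and a substitution~\eqref{gauge} removes it. We continue by induction on~$k$.
\end{prf}

We use two facts about Hodge integrals. First, by~\cite{FP}, the partition function of $\exp(c\ch_{2k-1})$ is
\beq\label{FP}
\exp\Bigl(-c\,\frac{B_{2k}}{(2k)!}L_{z^{1-2k}}\Bigr)Z_{\rm WK}.
\eeq
Second, $\ch_{2k-1}$ vanishes in genus less than $k$ \cite{Mu}, whereas by \cite{GP,FP}
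\beq\label{nonzero}
(-1)^{k-1}(2k-1)!\int_{\M_{k,1}}\psi_1^{k-1}\ch_{2k-1}=\int_{\M_{k,1}}\psi_1^{k-1}\lambda_k\lambda_{k-1}=\frac{|B_{2k}|}{2^{2k-1}(2k-1)!!\,2k}\ne0 .
\eeq

\begin{prp}\label{quarter}
If $\kappa_a=1/4$, then a factor $\Phi_a$ in~\eqref{gauge} brings $\alpha^a$ to the form $\sqrt{y^2-m^2/4}+O(y^{-2g-1})$.
\end{prp}

\begin{prf}
Equations~\eqref{four} generate the Virasoro constraints of $Z_{\rm WK}$. So $Z_a^\circ$ agrees with $Z_{\rm WK}$ up to genus $g$, apart from a constant factor. By \eqref{FP} and~\eqref{nonzero}, $z^{1-2k}\notin\fa_a$ for $2\le k\le g$. Lemma~\ref{closure} gives \eqref{witt} with $h=g$. The series $\sqrt{y^2-m^2/4}$ satisfies~\eqref{witt} without remainder, because the operators~\eqref{WK} are conjugate to $ze^{-m\p_z}$. Now apply Lemma~\ref{rigid}.
\end{prf}

\begin{prfn}{Theorem~\ref{thmB}}
Use the $R$-matrix of $\Omega$ in Lemma~\ref{normal}. By the definition of $B$ in its proof, the condition $K-K_\Omega=O((w-v)^{2g+2})$ is equivalent to
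\beq\label{close}
\alpha^a=\sqrt{y^2-m^2/4}+O(y^{-2g-1})\qquad\text{for all }a.
\eeq
So its necessity follows from Lemma~\ref{bound} and Proposition~\ref{quarter}.

Conversely, assume~\eqref{close}. Then $T=T_\Omega$. Let $\fa$ be the Lie algebra of $Z_\Omega$ up to genus $g$, and let $A^\Omega_{a,m}\in\fa$ be the operators of $(K_\Omega,T_\Omega)$. For $k>g$ put $N_k=R(0,z)E_az^{1-2k}R(0,z)^{-1}$. The series~\eqref{FP} agrees with $Z_{\rm WK}$ up to genus~$g$. By~\eqref{GT} it follows that $N_k\in\fa$, with constant zero. As $N_k$ has weights $\ge3$, the same holds for $[A^\Omega_{a,m},N_k]$. This commutator has the form~\eqref{Am}, with $\alpha^a$ replaced by the odd series
\[
\sqrt{y^2-m^2/4}\,\Bigl(\bigl(y-\tfrac m2\bigr)^{1-2k}-\bigl(y+\tfrac m2\bigr)^{1-2k}\Bigr)=(2k-1)\,m\,y^{1-2k}+\cdots .
\]
So for $m\ne0$ the difference $A_{a,m}-A^\Omega_{a,m}$ is an infinite linear combination of these commutators. Only finitely many of them contribute to a given coefficient in $\bt$ and~$\e$. By Lemma~\ref{translate}, the free energies of $\Omega$ solve the $(a,m)$-component of~\eqref{loop} up to genus~$g$. The case $m=0$ follows by polynomiality. Lemma~\ref{bound} shows that there is no other solution, up to constants.

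The statement for all genera follows from Proposition~\ref{quarter} with $g=\infty$ and from Theorem~\ref{thmA}. Finally, if $R$ and $R\diag(\Phi_a)$ give the same kernel $K_\Omega$, then $\Phi_a(z)=\Phi_a(z-m)$ by Lemma~\ref{normal}. Hence $\Phi_a=1$, and $\Omega$ is unique.
\end{prfn}

\section{Loop equation: the exceptional cases}\label{sec5}

We first make the operators of rank one explicit, writing $\p_k=\p/\p t_k$. An operator of weight $n$ has \emph{symbol} $f(s)$ if it maps $z^{-j}$ to $f(j+\frac{n+1}2)z^{-j-n}$. It is infinitesimal symplectic when $f(-s)=(-1)^{n+1}f(s)$. For $n\ge0$ it is quantized to
\beq\label{quant}
\sum_{j\ge0}f\bigl(j+\tfrac{n+1}2\bigr)q_j\p_{j+n}-\frac{\e^2}2\sum_{i+j=n-1}(-1)^if\bigl(\tfrac{j-i}2\bigr)\p_i\p_j .
\eeq
The commutator of operators of weights $n,\tilde n$ with symbols $f,\tilde f$ has symbol
\beq\label{bracket}
f\bigl(s+\tfrac{\tilde n}2\bigr)\tilde f\bigl(s-\tfrac n2\bigr)-\tilde f\bigl(s+\tfrac n2\bigr)f\bigl(s-\tfrac{\tilde n}2\bigr).
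\eeq
Expanding~\eqref{ln}, we find that $l_{-1}=z$ and that $l_0,\dots,l_3$ have symbols
\[
f_0=s,\quad f_1=s^2-\kappa,\quad f_2=s^3-\bigl(3\kappa+\tfrac14\bigr)s,\quad f_3=s^4-(6\kappa+1)s^2+3\kappa(1-\kappa).
\]
In particular $l_3=[l_1,l_2]$.

\begin{prp}\label{exist}
Let $(\kappa,r)$ be one of the last five pairs in~\eqref{list}, and let $\alpha=\sqrt{y^2-\kappa m^2}+O(y^{-r})$ be admissible. Then there is a series $Z_\kappa$ of rank one that satisfies the hypotheses of Lemma~\ref{glue} for~$\alpha$.
\end{prp}

\begin{prf}
In this proof $\F_0$ and $v=v(\bt)$ refer to $Z_{\rm WK}$. If $\kappa=0$, the datum with $N=1$, $R=1$ has $T=0$. So $\Delta F=0$ is a solution, and by Lemma~\ref{translate} we can take $Z_0=e^{\F_0/\e^2}$. For the other values define $G=G_\kappa$ by
\begin{gather*}
G_4=1,\qquad G_2=q_0,\qquad G_1=(-q_1)^{1/2},\\
G_{-8}=1120\,q_1^2+1440\,q_0q_2+1560\,\e^{-2}q_0^3q_1+117\,\e^{-4}q_0^6 .
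\end{gather*}
In each case $(L_{l_0}+\kappa/4)G=G$. By~\eqref{quant}, $G_4$ and $G_2$ are killed by all operators of positive weight, and $G_1$, $G_{-8}$ by all operators of weight $\ge4$. On functions of $q_0,q_1,q_2$ we have
\[
L_{l_1}=(1-\kappa)q_0\p_1+(4-\kappa)q_1\p_2+\tfrac\kappa2\e^2\p_0^2,\qquad L_{l_2}=\bigl(3-\tfrac92\kappa\bigr)q_0\p_2+\tfrac32\kappa\e^2\p_0\p_1 .
\]
Substitution shows that these operators kill $G_1$ and $G_{-8}$, and then so does $L_{l_3}$. Hence in all four cases the operator $\mathcal L_m=L_{A^\alpha_m}+\kappa m/4$ satisfies
\[
\mathcal L_mG=(L_z+m)G .
\]
Next, $[A^\alpha_m,z]=-mA^\alpha_m$, and $\mathcal L_m$ contains $\p_0^2$ with coefficient $\kappa m^2\e^2/4$. So $[\mathcal L_m,L_z]=m\mathcal L_m$. For a formal variable $u$ it follows that
\beq\label{exact}
\mathcal L_m\,e^{uL_z}G=\p_u\bigl(e^{mu}e^{uL_z}G\bigr),\qquad L_z\,e^{uL_z}G=\p_u\bigl(e^{uL_z}G\bigr).
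\eeq
With $q(u)=\sum q_ku^k/k!$ and $W(u)=\frac12\int_0^uq^2$, one has
\[
e^{uL_z}G=G\bigl(q(u),q'(u),q''(u)\bigr)\,e^{W(u)/\e^2}.
\]

We now integrate formally over~$u$. Recall that $q(v)=0$ and $W(v)=\F_0$ \cite{Du}. So $W=\F_0+\xi^3/6$ for a formal coordinate $\xi$ centered at $u=v$, with $\xi=u$ at $\bt=0$. Let $b=1$ if $\kappa=2$, and $b=0$ otherwise. Define
\[
\oint\sum_{j\ge0}c_j\xi^j\,e^{W/\e^2}d\xi=e^{\F_0/\e^2}\sum_{j\equiv b\ ({\rm mod}\ 3)}c_j\gamma_j,\qquad\gamma_b=1,\quad\gamma_{j+3}=-2\e^2(j+1)\gamma_j .
\]
This functional vanishes on the exact forms $d(\xi^je^{W/\e^2})$, $j\ge0$; for $j=0$ we use $b\ne2$. It commutes with $\p_k$ taken at fixed~$\xi$. It also commutes with $\p_k$ taken at fixed $u$, because the two derivatives of a form differ by an exact form. By~\eqref{exact}, the series $Z_\kappa=\oint e^{uL_z}G\,du$ is killed by $L_z$ and by all~$\mathcal L_m$.

Since $\xi$ divides $q(u)$, the series $e^{-\F_0/\e^2}Z_\kappa$ contains no negative powers of~$\e$. Putting $\deg u=\deg\xi=-1$, we see that it is homogeneous of degree zero. Its value at $\bt=0$ is $1,-1,1$ for $\kappa=4,2,1$. For $\kappa=-8$ the value is $1120-2\cdot1560+16\cdot117=-128$. After division by this nonzero constant, $Z_\kappa$ has the required form.
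\end{prf}

\begin{prp}\label{values}
Let $Z$ be a series of rank one with $\log Z$ homogeneous of degree zero, satisfying~\eqref{four} in all genera with parameter~$\kappa$. Then $\kappa\in\{\frac14,0,1,2,4,-8\}$. If $\kappa\in\{1,-8\}$, then $L_{z^{-3}}Z\notin\C Z$.
\end{prp}

\begin{prf}
Assume $\kappa\ne0,\frac14$. We say that $l$ kills $Z$ if $L_lZ=0$. By homogeneity, for $l$ of positive weight this is the same as $L_lZ\in\C Z$. By~\eqref{bracket}, the operator $l'=\frac12[l_1,l_3]$ has symbol
\[
s^5-\bigl(10\kappa+\tfrac52\bigr)s^3+\bigl(\tfrac9{16}+\tfrac{35}2\kappa-15\kappa^2\bigr)s,
\]
and
\beq\label{obstruction}
[l_1,l']-3[l_2,l_3]=-6\kappa(4\kappa-1)^2z^{-5}.
\eeq
So $z^{-5}$ kills~$Z$. The operators $[l_1,z^{-5}]$ and $\frac12[l_2,l']$ of weight 6 kill it too. The first has symbol $10s$. Modulo multiples of $s$, the second has symbol
\beq\label{six}
s\bigl(s^2-\tfrac14\bigr)\Bigl(\bigl(s^2-\tfrac94\bigr)\bigl(s^2-\tfrac{25}4\bigr)-21\kappa\bigl(s^2-\tfrac{29}4\bigr)-105\kappa^2\Bigr).
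\eeq

Put $\e=1$, normalize $Z(0)=1$, and write $\la k\ra=\p_kZ(0)$, $\la j,k\ra=\p_j\p_kZ(0)$. If an operator of weight $n\ge1$ with symbol $f$ kills $Z$, then \eqref{quant} at $\bt=0$ gives
\beq\label{atzero}
f\bigl(\tfrac{n+3}2\bigr)\la n+1\ra+\frac12\sum_{i+j=n-1}(-1)^if\bigl(\tfrac{j-i}2\bigr)\la i,j\ra=0 .
\eeq
Equations~\eqref{four} give $\la1\ra=\kappa/6$. Differentiating them at $\bt=0$, and using the first two to remove the indices $0$ and $1$, we get
\begin{align}
\la0,k\ra&=\la k-1\ra,\qquad\la1,k\ra=\tfrac16(4k+2+\kappa)\la k\ra,&&k\ge1,\label{r1}\\
(4-\kappa)\la2,k\ra&=\bigl((k+1)^2-\kappa\bigr)\la k+1\ra+\tfrac\kappa2\la k-2\ra,&&k\ge2,\label{r2}\\
\tfrac{15}2(2-\kappa)\la3,k\ra&=f_2\bigl(k+\tfrac32\bigr)\la k+2\ra+\tfrac\kappa4(4k+4+\kappa)\la k-1\ra,&&k\ge2.\label{r3}
\end{align}
Equation \eqref{r2} with $k=3$ and equation~\eqref{r3} with $k=2$ imply
\[
72\delta\,\la4\ra=\kappa^2(\kappa-9)(\kappa+2),\qquad72\delta\,\la2,3\ra=\kappa^2(\kappa^2-25\kappa-108),
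\]
where $\delta=\kappa^2+17\kappa-24$. The roots of $\delta$ are irrational, so the first equality shows that $\delta\ne0$. For $n=6$ and $f=s$, equation~\eqref{atzero} reads $9\la7\ra=(4+\frac\kappa2)\la4\ra-\la2,3\ra$. Thus
\[
72\delta\,\la7\ra=\tfrac1{18}\kappa^2(\kappa^3-\kappa^2-24\kappa+72).
\]
For the symbol~\eqref{six}, equation~\eqref{atzero} reads
\[
36(12-13\kappa-5\kappa^2)\la7\ra=\kappa(12+13\kappa-\kappa^2)\la4\ra .
\]
Substituting the values of $\la4\ra$ and $\la7\ra$, we arrive at
\[
(\kappa-1)(\kappa-2)(\kappa-4)(\kappa+8)(\kappa+3)=0 .
\]

Suppose that $\kappa=-3$. For odd $n$, the operators $[l_1,[l_1,z^{-n}]]$ and $[l_2,z^{-n}]$ have symbols
\[
2n\bigl((2n+1)s^2-\tfrac14(n+1)^2-3\bigr),\qquad n\bigl(3s^2+\tfrac14(n^2-1)+9\bigr),
\]
which are linearly independent. Taking $n=5$ we see that $z^{-7}$ kills~$Z$. Taking $n=7$ we see that the operators of weight 9 with symbols $1$ and $s^2$ kill it. The symbol of $({\rm ad}\,l_1)^4z^{-5}$ has top term $10\cdot11\cdot12\cdot13\,s^4$. So \eqref{atzero} holds for $n=9$ and $f=s^2(s^2-36)$, that is,
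\[
320\la0,8\ra-243\la1,7\ra+128\la2,6\ra-35\la3,5\ra=0 .
\]
But $\la4\ra=2\la7\ra=-\frac1{44}$. By \eqref{r1}--\eqref{r3} the four brackets equal $\la7\ra$ times $1,\frac92,7,8$. The left-hand side is therefore $-\frac{315}2\la7\ra\ne0$, a contradiction.

Finally, if $z^{-3}$ kills $Z$, then \eqref{atzero} and~\eqref{r1} give $\la4\ra=\kappa(\kappa-6)/72$. This is false for $\kappa=1$ and $\kappa=-8$, where $\la4\ra=\frac1{18}$ and $\la4\ra=-\frac{17}{18}$.
\end{prf}

\begin{prfn}{Theorem~\ref{thmC}}
Sufficiency follows from Lemma~\ref{glue}. We take $Z_a=Z_{\rm WK}$ when $\kappa_a=\frac14$, and the series of Proposition~\ref{exist} otherwise.

Conversely, let a tame solution be given. Then $F_1$ depends only on $v$ and $v_1$. Since
\[
\alpha^a\bigl(z-\tfrac m2,m\bigr)\big/(z-m)=1+\tfrac m{2z}+O(z^{-2}),
\]
the $(a,m)$-components of $D_0$ and $D_1$ are $e^{mu_a}$ times polynomials of degree at most one in~$m$. By the $\e^0$-part of~\eqref{loop}, the same holds for $T_{a,m}$. So $T$ is at most quadratic in each $\Theta_a$, and Section~\ref{sec4} applies with $g=\infty$.

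Proposition~\ref{values}, applied to $Z^\circ_a$, shows that $\kappa_a$ occurs in~\eqref{list}. For $\kappa_a=0,2,4$, condition~\eqref{class} is just~\eqref{kappa}. For $\kappa_a=\frac14$ it is Proposition~\ref{quarter}. Let $\kappa_a=1$ or $-8$. By Proposition~\ref{values} and Lemma~\ref{closure}, $\alpha^a$ satisfies~\eqref{witt} with $h=2$. The same argument applies to $\sqrt{y^2-\kappa_am^2}$, whose loop equation has a tame solution by the first part of the proof. Lemma~\ref{rigid} now gives~\eqref{class}. The factors $\Phi_a$ for different $a$ are chosen independently, so a single $R$ serves for all~$a$.
\end{prfn}

\begin{emp}
Take $N=1$, $R=1$ and $\alpha=\sqrt{y^2-m^2}$. Then $T=(\Theta^2-\Theta)/4$, and the loop equation is solved in all genera by $Z=\oint\sqrt{-q'(u)}\,e^{W(u)/\e^2}du$. The solution begins with
\[
F_1=\frac16\log v_1,\qquad F_2=\frac1{18}\frac{v_4}{v_1^2}-\frac14\frac{v_2v_3}{v_1^3}+\frac5{24}\frac{v_2^3}{v_1^4}.
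\]
It does not come from Hodge integrals, for which $F_1=\frac1{24}\log v_1+\frac{\sigma_1}{24}v$.
\end{emp}

\end{document}
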